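\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bg}{{\mathbf g}}

\begin{document}

\title{On the Prym map and products of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cP\colon\widetilde\cR_{g+1}\to\cA_g$ be Beauville's proper extension of
the Prym map. If $k\geq2$ and some $g_i\geq2$, we prove that the fibre product
of $\cP$ with the product map $\cA_{g_1}\times\dots\times\cA_{g_k}\to\cA_g$ is
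not reduced. This answers a question of Drakengren, who showed that the
corresponding fibre product for the Torelli map is always reduced. The
nilpotents come from the critical points of Abel--Prym maps, and we give exact
local equations for the resulting embedded components. For two factors we
deduce that the fibre product is reduced if and only if $g=2$.
\end{abstract}

\maketitle

\section*{Introduction}

We work over $\bC$. Let $\cA_g$ be the moduli stack of principally polarized
abelian varieties of dimension $g$. A partition $\bg=(g_1,\dots,g_k)$ of $g$
into $k\geq2$ positive parts determines a product map
$$\cA_{\bg}=\cA_{g_1}\times\dots\times\cA_{g_k}\longrightarrow\cA_g .$$
Let $\cR_{g+1}$ be the stack of connected \'etale double covers of smooth curves
of genus $g+1$. Beauville \cite{Be} extended the Prym map $\cR_{g+1}\to\cA_g$ to
a proper morphism $\cP\colon\widetilde\cR_{g+1}\to\cA_g$. Here
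$\widetilde\cR_{g+1}$ is the smooth stack, of dimension $3g$, of the admissible
double covers of stable curves whose Prym variety is an abelian variety
(\cite{Be}, Lemma 5.1; these are the allowable covers of \cite{DS}). We put
$$\cZ_{\bg}=\widetilde\cR_{g+1}\times_{\cA_g}\cA_{\bg}.$$

For the Torelli map $\cM_g^{ct}\to\cA_g$, Canning, Oprea and Pandharipande
\cite{COP} determined the scheme structure of the fibre product with
$\cA_1\times\cA_{g-1}$. It is reduced, and its local equations underlie their
computation of the pull-back of the product cycle. Drakengren \cite{D} proved
that the fibre product of the Torelli map with $\cA_{\bg}$ is reduced for every
$\bg$, and asked whether the same holds for $\cZ_{\bg}$ (\cite{D}, \S1.5,
Question 1).

We show that the answer is negative: $\cZ_{\bg}$ has embedded components
whenever some $g_i\geq2$ (see Theorem \ref{th:main}). This happens only on the
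boundary, since $\cZ_{\bg}$ is smooth over $\cR_{g+1}$ (Proposition
\ref{prop:smooth}). For $k=2$ we obtain that $\cZ_{\bg}$ is reduced exactly when
$g=2$ (Theorem \ref{th:two}). The only partitions that we do not decide are
$(1,\dots,1)$ with $g\geq3$.

The result comes from a difference between Abel--Jacobi and Abel--Prym maps.
Attach a curve $T$ to the base $X$ of a double cover $Y\to X$, and smooth the
node with parameter $t$. To first order in $t$, the obstruction to keeping
$J(T)$ as a factor of the Prym variety is the product of the derivatives at the
node of the Abel--Jacobi map of $T$ and of the Abel--Prym map of $Y$. The first
derivative never vanishes. The second vanishes when $Y$ is hyperelliptic and the
node is suitably placed, and it does so transversally in moduli (Theorem
\ref{th:crit}). If $T$ has genus at least two, an obstruction then appears in
order $t^2$, and $t$ becomes nilpotent.

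As in \cite{D}, the equations are read off from the period matrix. Expansions of
periods in plumbing coordinates go back to Fay \cite{F} and Yamada \cite{Y}, and
were obtained to all orders by Hu and Norton \cite{HN}. We prove directly the
simple form that we need (Lemma \ref{lem:period}).

\section{Prym varieties}

Let $X$ be a smooth projective curve of genus $h+1\geq2$ and $\eta$ a line
bundle of order two on $X$. Denote by $\pi\colon Y\to X$ the associated \'etale
double cover, by $\iota$ its involution and by $P(X,\eta)$ its Prym variety,
which is principally polarized of dimension $h$.

We identify meromorphic sections of $\eta$ and of $K_X\otimes\eta$ with
anti-invariant functions and $1$-forms on $Y$. The product of two such objects
descends to $X$. The elements of $H^0(K_X\otimes\eta)$ will be called
\emph{Prym differentials}; they form the cotangent space of $P(X,\eta)$ at the
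origin.

Fix $y_0\in Y$. The Abel--Prym map $Y\to P(X,\eta)$ sends $y$ to
$(1-\iota)(y-y_0)$. Its differential at $y$ is zero if and only if all Prym
differentials vanish at $x=\pi(y)$. In this case we say that $x$ is
\emph{critical}. There are finitely many critical points.

Mark finitely many points on $X$, one of which is $x$, and let $(B,0)$ be the
Kuranishi space of the pointed curve. The cover extends uniquely over $B$.
Choose a holomorphic frame $\omega_1,\dots,\omega_h$ of the bundle of Prym
differentials, a relative coordinate $v$ centred on the section through $x$, and
a sheet of the cover along that section. Set
\begin{equation}\label{eq:f}
f_j=(\omega_j/dv)|_{v=0}\in\cO_{B,0},\qquad j=1,\dots,h .
\end{equation}

\begin{thm}\label{th:crit}
If $x$ is critical, then $f_1,\dots,f_h$ are part of a system of coordinates on
$B$ centred at $0$.
\end{thm}

The proof uses the following classical description of the critical points
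(compare \cite{BL}, \S12.5).

\begin{lemma}\label{lem:crit}
A point $x$ is critical if and only if $\eta\cong\cO_X(x'-x)$ for some
$x'\in X$. In this case $X$ is hyperelliptic, $x$ and $x'$ are distinct
Weierstrass points, and some Prym differential has a simple zero at $x$.
\end{lemma}

\begin{proof}
By Riemann--Roch,
$$h^0(K_X\otimes\eta(-nx))=h-n+h^0(\eta(nx)).$$
For $n=1$ this shows that $x$ is critical exactly when $\eta(x)\cong\cO_X(x')$
for a point $x'$. Since $\eta$ has order two, we then have $x'\neq x$ and
$2x\sim2x'$, so $|2x|$ is the unique $g^1_2$ of $X$. The divisor $x+x'$ does not
belong to it. Hence $h^0(\eta(2x))=h^0(\cO_X(x+x'))=1$, and the formula for
$n=2$ gives $h^0(K_X\otimes\eta(-2x))=h-1$. So not all Prym differentials vanish
twice at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
The $f_j$ vanish at $0$. Take a non-trivial linear combination of the
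$\omega_j$ with constant coefficients, and let $\omega\neq0$ be its restriction
to $X$. We must show that the corresponding combination $f$ of the $f_j$ has
$df\neq0$ at $0$.

By Lemma \ref{lem:crit}, there is a meromorphic section $\sigma$ of $\eta$ with
divisor $x'-x$. It is a non-constant function on $Y$. Choose an unmarked point
$z\in X$ at which $\omega$ and $d\sigma$ do not vanish. Fix a coordinate $w$
centred at $z$ and a sheet of $Y$ near $z$, and write $\omega=\varphi(w)\,dw$.

Consider the Schiffer variation at $z$, that is, the first order deformation
obtained by regluing a small disc around $z$ by $w'=w+\varepsilon/w$. Outside
the disc our family of differentials is $\omega+\varepsilon\dot\omega$. Inside
it is $(\varphi(w')+\varepsilon\psi(w'))\,dw'$ with $\psi$ holomorphic.
Comparing the two expressions, we see that $\dot\omega$ is a meromorphic section
of $K_X\otimes\eta$, regular outside $z$, and that near $z$
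$$\dot\omega=d\big(\varphi(w)/w\big)+\psi(w)\,dw .$$
The residue theorem for the form $\sigma\dot\omega$ on $X$ gives
$$\Res_x\sigma\dot\omega=-\Res_z\sigma\,d(\varphi/w)=\Res_z(\varphi/w)\,d\sigma
=\varphi(0)\,\frac{d\sigma}{dw}(0)\neq0 .$$
As $\sigma$ has a simple pole at $x$, it follows that $\dot\omega(x)\neq0$.
Since $\omega(x)=0$, the number $(\dot\omega/dv)(x)$ is the derivative of $f$ in
the direction of the Schiffer variation, whatever the variation of the
coordinate $v$. Thus $df\neq0$.
\end{proof}

\section{Periods and local equations}\label{sec:two}

A point of $\cZ_{\bg}$ is a cover $\widetilde C\to C$ together with an
isomorphism of principally polarized abelian varieties between its Prym variety
and a product $P_1\times\dots\times P_k$, where $\dim P_i=g_i$. Let $(S,0)$ be
the Kuranishi space of the cover. Symplectic bases of the groups
$H_1(P_i,\mathbb Z)$ lift $\cP$ to a holomorphic map $\tau\colon S\to\bH_g$ to
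the Siegel space. We write $\tau$ in blocks $\tau_{ij}$ of size $g_i\times g_j$.

In these charts the product map is the block diagonal embedding
$\bH_{g_1}\times\dots\times\bH_{g_k}\subset\bH_g$. So a chart of $\cZ_{\bg}$ at
the given point is the subspace of $S$ defined by the ideal
$$I=(\text{entries of }\tau_{ij}\ :\ i\neq j)\subset\cO_{S,0},$$
and $\cZ_{\bg}$ is reduced at this point if and only if $\cO_{S,0}/I$ is reduced.

We shall compute $I$ at the following points. Put $m=k-1$ and $h=g_k$, and let
$\pi\colon Y\to X$ be as in \S1. For $i=1,\dots,m$ let $(T_i,p_i)$ be a smooth
pointed curve of genus $g_i$, and let $x_1,\dots,x_m$ be distinct points of $X$.
Gluing $p_i$ to $x_i$, we obtain a stable curve
$$C=X\cup T_1\cup\dots\cup T_m$$
of genus $g+1$. Choose $y_i\in\pi^{-1}(x_i)$ and attach to $Y$ a copy of $T_i$
at $y_i$, again denoted by $T_i$, and a second copy $\iota T_i$ at $\iota y_i$.
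The result is an \'etale double cover $\widetilde C\to C$, which we call a
\emph{cover with tails}.

The curve $\widetilde C$ is of compact type. The theta divisor of
$J(T_i)\times J(\iota T_i)$ induces twice the principal polarization on the
antidiagonal. Hence the principally polarized Prym variety of the cover is
$$J(T_1)\times\dots\times J(T_m)\times P(X,\eta),$$
and we have a point of $\cZ_{\bg}$.

Since the cover is \'etale, $S$ is the Kuranishi space of $C$, and it can be
described by plumbing (\cite{ACG}, Chapter XI). Let $S_0$ be the product of the
Kuranishi spaces of $(X,x_1,\dots,x_m)$ and of the $(T_i,p_i)$. Choose relative
coordinates $u_i$ at $p_i$ and $v_i$ at $x_i$. Then $S=S_0\times\Delta^m$, and
over $(t_1,\dots,t_m)\in\Delta^m$ the $i$-th node is replaced by $u_iv_i=t_i$.
The same equation describes the deformation of each of the two nodes of
$\widetilde C$ above it.

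Choose symplectic bases $A_{i\alpha},B_{i\alpha}$ ($1\leq\alpha\leq g_i$) on the
curves $T_i$. On $Y$ choose cycles $A_{k\alpha},B_{k\alpha}$
($1\leq\alpha\leq h$) which form a symplectic basis together with their images
under $\iota$ and one pair of $\iota$-invariant classes. All cycles are taken
away from the plumbing regions, so they persist on the nearby curves. There is a
unique holomorphic frame $\Omega_{j\beta}$ of the bundle of anti-invariant
differentials over $S$ which is dual to the cycles $A_{i\alpha}$. The period
matrix of the Prym variety is the symmetric matrix
$$(\tau_{ij})_{\alpha\beta}=\int_{B_{i\alpha}}\Omega_{j\beta}$$
(see \cite{BL}, \S12.4).

Fix $i\leq m$ and write $u,v,t$ for $u_i,v_i,t_i$. Let $\theta_\alpha$ be the
holomorphic differentials on $T_i$ dual to the $A_{i\alpha}$. Their primitives
vanishing at $p_i$ have expansions
$$F_\alpha=\sum_{n\geq1}c_{n\alpha}u^n,\qquad c_{n\alpha}\in\cO_{S_0,0}.$$
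Near the node $y_i$, a section $\Omega$ of the relative dualizing sheaf is a
holomorphic function times $dv/v=-du/u$. Using $uv=t$, we can write it as
\begin{equation}\label{eq:neck}
\Omega=\Big(\sum_{n\geq1}a_nv^n+\sum_{n\geq0}b_nu^n\Big)\frac{dv}{v},
\qquad a_n,b_n\in\cO_{S,0}.
\end{equation}

\begin{lemma}\label{lem:period}
If the periods of $\Omega$ on the cycles $A_{i\alpha}$ of $T_i$ vanish, then
$$\int_{B_{i\alpha}}\Omega=-2\pi\sqrt{-1}\,\sum_{n\geq1}t^nc_{n\alpha}a_n .$$
\end{lemma}

\begin{proof}
Fix a small $r>0$. For $t$ small, $\Omega$ is holomorphic on the complement in
$T_i$ of the disc $|u|<r$. Cut $T_i$ along the cycles $A_{i\gamma},B_{i\gamma}$,
so that $F_\alpha$ extends to the resulting polygon. Stokes' theorem for
$F_\alpha\Omega$ on the polygon minus the disc gives the bilinear relation
$$\sum_\gamma\Big(\int_{A_{i\gamma}}\theta_\alpha\int_{B_{i\gamma}}\Omega
-\int_{B_{i\gamma}}\theta_\alpha\int_{A_{i\gamma}}\Omega\Big)
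=\oint_{|u|=r}F_\alpha\,\Omega .$$
The left hand side is $\int_{B_{i\alpha}}\Omega$. On the circle $|u|=r$ we have
$$\Omega=-\Big(\sum_{n\geq1}a_nt^nu^{-n}+\sum_{n\geq0}b_nu^n\Big)\frac{du}{u}.$$
Since $F_\alpha$ has no constant term, the $b_n$ do not contribute to the
integral, and the formula follows. By the Cauchy estimates, the series converges
uniformly near $0\in S$.
\end{proof}

We apply the lemma in two ways. For distinct $i,j\leq m$, applied to the
$\Omega_{j\beta}$ it shows that $\tau_{ij}$ is divisible by $t_i$. By the
symmetry of $\tau$, it is also divisible by $t_j$. One of the two indices is at
least $2$, so
\begin{equation}\label{eq:tails}
\tau_{ij}\equiv0\mod(t_2,\dots,t_m)\qquad(i\neq j,\ \ i,j\leq m).
\end{equation}
Applied to $\Omega_{k1},\dots,\Omega_{kh}$, it gives
\begin{equation}\label{eq:block}
\tau_{ik}=-2\pi\sqrt{-1}\,\sum_{n\geq1}t_i^n\,\mathbf c_n\mathbf a_n .
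\end{equation}
Here $\mathbf c_n$ is the column of the $c_{n\alpha}$, and $\mathbf a_n$ is the
row of the coefficients $a_n$ of these $h$ forms in (\ref{eq:neck}). Both depend
on $i$.

On $S_0=\{t_1=\dots=t_m=0\}$, the forms $\Omega_{k\beta}$ restrict to a frame of
Prym differentials on $Y$, with expansion $\sum_{n\geq1}\mathbf a_nv^{n-1}dv$ at
$y_i$. Thus $\mathbf a_1(0)=0$ if and only if $x_i$ is critical, and in that case
$\mathbf a_2(0)\neq0$ by Lemma \ref{lem:crit}. For $i=1$, the restriction of
$\mathbf a_1$ to $S_0$ is the row $(f_1,\dots,f_h)$ of (\ref{eq:f}) for the point
$x=x_1$.

On the other hand, $\mathbf c_1(0)\neq0$ always, because $|K_{T_i}|$ has no base
points. The vectors $\mathbf c_1(0)$ and $\mathbf c_2(0)$ are independent if and
only if $2p_i$ imposes two conditions on $|K_{T_i}|$, that is, if and only if
$h^0(\cO_{T_i}(2p_i))=1$.

\begin{propn}\label{prop:local}
Consider a cover with tails such that $x_2,\dots,x_m$ are not critical.

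{\rm 1.} If $x_1$ is not critical, then $I=(t_1,\dots,t_m)$.

{\rm 2.} If $x_1$ is critical and $g_1=1$, then $I$ is a radical ideal.

{\rm 3.} If $x_1$ is critical and $h^0(\cO_{T_1}(2p_1))=1$, then
$$I=(t_1^2,\ t_1f_1,\dots,t_1f_h,\ t_2,\dots,t_m),$$
and $t_1,\dots,t_m,f_1,\dots,f_h$ are part of a system of coordinates on $S$.
\end{propn}

\begin{proof}
If $x_i$ is not critical, the matrix $\mathbf c_1\mathbf a_1$ in
(\ref{eq:block}) is non-zero at $0$. Then all entries of $\tau_{ik}$ are
divisible by $t_i$, and one of them is $t_i$ times a unit. Together with
(\ref{eq:tails}), this gives
$$I=(t_2,\dots,t_m)+(\text{entries of }\tau_{1k}),$$
and it proves the first statement. From now on $x_1$ is critical and we take
$i=1$ in (\ref{eq:block}). By Theorem \ref{th:crit}, the functions
$t_1,\dots,t_m,f_1,\dots,f_h$ are part of a system of coordinates.

Suppose that $g_1=1$. Then $\mathbf c_1$ is a unit, and up to this unit and a
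constant we have $\tau_{1k}=t_1(f_1',\dots,f_h')$ with
$f_j'\equiv f_j$ modulo $(t_1,\dots,t_m)$. The $t_i$ and the $f_j'$ are again
part of a system of coordinates. In these coordinates $I$ is generated by
square-free monomials, so it is radical.

Suppose now that $h^0(\cO_{T_1}(2p_1))=1$. Since $\mathbf c_1(0)$ and
$\mathbf c_2(0)$ are independent, there is an invertible matrix over
$\cO_{S,0}$ taking $\mathbf c_1$ and $\mathbf c_2$ to the first two standard
basis vectors. Multiplying $\tau_{1k}$ on the left by this matrix does not
change the ideal of its entries. After doing so and dropping the constant
factor, the rows of $\tau_{1k}$ are congruent modulo $t_1^3$ to
$$t_1\mathbf a_1,\qquad t_1^2\mathbf a_2,\qquad0,\ \dots,\ 0 .$$
As $\mathbf a_2(0)\neq0$, some entry of the second row is $t_1^2$ times a unit.
Hence $I$ is generated by $t_1^2,t_2,\dots,t_m$ and the entries of
$t_1\mathbf a_1$. Finally
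$t_1\mathbf a_1\equiv t_1(f_1,\dots,f_h)$ modulo $(t_1^2,t_2,\dots,t_m)$, which
gives the third statement.
\end{proof}

\begin{cor}\label{cor:local}
At a cover with tails such that $x_2,\dots,x_m$ are not critical, $\cZ_{\bg}$ is
non-reduced if and only if $x_1$ is critical and $g_1\geq2$.
\end{cor}

\begin{proof}
The condition is necessary by the first two parts of Proposition
\ref{prop:local}. Assume that it holds. For general $p_1\in T_1$ the third part
applies, and it gives $t_1^2\in I$ and $t_1\notin I$. The non-reduced locus is
closed, so the conclusion holds for every $p_1$.
\end{proof}

\section{The fibre product}

\begin{thm}\label{th:main}
Let $k\geq2$ and suppose that some $g_i\geq2$. Then $\cZ_{\bg}$ is not reduced.
More precisely, for each $j\neq i$ there is a point at which the local ring of
$\cZ_{\bg}$, in an analytic chart, is
$$\bC\{t,f_1,\dots,f_{g_j},s_1,\dots,s_N\}\big/(t^2,\ tf_1,\dots,tf_{g_j}),
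\qquad N=3g-k+1-g_j .$$
In particular, $\cZ_{\bg}$ has an embedded component of codimension $g_j$ in an
irreducible component of dimension $3g-k+1$.
\end{thm}

\begin{proof}
Reorder the parts so that $i=1$ and $j=k$. Let $X$ be a hyperelliptic curve of
genus $g_k+1\geq2$, let $x_1,x'$ be two distinct Weierstrass points, and put
$\eta=\cO_X(x'-x_1)$. This line bundle has order two, and $x_1$ is critical by
Lemma \ref{lem:crit}. Choose distinct non-critical points $x_2,\dots,x_m$ and
pointed curves $(T_l,p_l)$ of genus $g_l$. Since $g_1\geq2$, we can choose $p_1$
with $h^0(\cO_{T_1}(2p_1))=1$.

At the resulting cover with tails, the third part of Proposition
\ref{prop:local} gives the stated ring, because $\dim S=3g$ and $m=k-1$. The
last assertion follows from the irredundant primary decomposition
$$(t^2,tf_1,\dots,tf_{g_k})=(t)\cap(t^2,f_1,\dots,f_{g_k}).\qedhere$$
\end{proof}

\begin{rem}
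The first case is $\bg=(2,1)$. Here $C$ is the union of two curves $T_1$ and $X$
of genus $2$, with a general point of $T_1$ glued to a Weierstrass point of $X$.
The local ring is $\bC\{t,f,s_1,\dots,s_7\}/(t^2,tf)$. The support of
$\cZ_{\bg}$ is smooth at this point, but $\cZ_{\bg}$ is not Cohen--Macaulay
there.
\end{rem}

We now turn to covers of smooth curves. We use two known facts about a point
$(X,\eta)$ of $\cR_{g+1}$, with $g\geq2$.

\smallskip
\noindent(i) The codifferential of the Prym map is the multiplication map
$\operatorname{Sym}^2H^0(K_X\otimes\eta)\to H^0(K_X^2)$ (\cite{Be}, \S7).

\noindent(ii) If $X$ is not hyperelliptic, then $P(X,\eta)$ is indecomposable as
a principally polarized abelian variety. If $X$ is hyperelliptic, then $\eta$
corresponds to a partition of the branch points into two non-empty sets of even
cardinality, and $P(X,\eta)$ is the product of the Jacobians of the double
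covers of $\mathbb P^1$ branched at these two sets (\cite{M}, \S7).

\begin{propn}\label{prop:smooth}
The part of $\cZ_{\bg}$ over $\cR_{g+1}$ is empty if $k\geq3$, and smooth of
dimension $2g+1$ if $k=2$.
\end{propn}

\begin{proof}
A principally polarized abelian variety decomposes uniquely into indecomposable
factors. So by (ii), at a point over $\cR_{g+1}$ the curve $X$ is hyperelliptic,
$k=2$, and the decomposition is the one given by the partition of the branch
points. It persists on the hyperelliptic locus $H\subset S$, which is smooth of
codimension $g-1$. Hence $I$ vanishes on $H$.

Let $H^0(K_X\otimes\eta)=V_1\oplus V_2$ be the corresponding decomposition. By
(i), the differentials of the entries of $\tau_{12}$ span the image of
$V_1\otimes V_2\to H^0(K_X^2)$. As $X$ is integral, the projectivized kernel of
this map does not meet the Segre variety $\mathbb PV_1\times\mathbb PV_2$.
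Therefore the image has dimension at least $g_1+g_2-1=g-1$. It follows that $I$
is the ideal of $H$.
\end{proof}

\begin{thm}\label{th:two}
The fibre product
$\widetilde\cR_{g+1}\times_{\cA_g}(\cA_{g_1}\times\cA_{g_2})$ is reduced if and
only if $g=2$.
\end{thm}

\begin{proof}
If $g\geq3$, one of the parts is at least $2$ and Theorem \ref{th:main} applies.
Let $g=2$. Then $\cZ_{(1,1)}$ is locally the hypersurface $\tau_{12}=0$ in a
smooth space, so it suffices to show that it is generically reduced. By
Proposition \ref{prop:smooth}, we need only consider the components which
dominate a boundary divisor of $\widetilde\cR_3$. The allowable covers of curves
with one node are of the following types (see \cite{Be}, \S5 and \cite{DS}).

1) The curve $C$ is irreducible and the cover is trivial over its normalization
$T$ (a Wirtinger cover). The Prym variety is the Jacobian of the smooth genus
$2$ curve $T$, and is indecomposable.

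2) The curve $C$ is irreducible and the cover is ramified over the node. The
Prym variety is isogenous to that of a double cover of a genus $2$ curve $D$,
given by a line bundle $\xi$ with $\xi^2\cong\cO_D(p+q)$. The codifferential of
the Prym map for such covers is the multiplication map
$\operatorname{Sym}^2H^0(K_D\otimes\xi)\to H^0(K_D^2(p+q))$ (see \cite{NR}). It
is injective because $h^0(K_D\otimes\xi)=2$. So this Prym map is dominant, and a
very general cover of this type has a simple Prym variety.

3) The curve $C$ is $X\cup T$, and the cover is connected over $X$ and trivial
over $T$. If $T$ has genus $2$, the Prym variety is $J(T)$, which is
indecomposable. If $T$ has genus $1$, we have a cover with tails, and the
decomposition of its Prym variety is unique up to order. By Corollary
\ref{cor:local}, $\cZ_{(1,1)}$ is reduced at the corresponding points.

Thus only the last divisor is dominated by components of $\cZ_{(1,1)}$, and
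these components are generically reduced.
\end{proof}

\begin{rem}
For $\bg=(1,\dots,1)$, the covers considered in Corollary \ref{cor:local} are
reduced points of $\cZ_{\bg}$. We have not determined whether $\cZ_{\bg}$ is
reduced everywhere for this partition when $g\geq3$.
\end{rem}

\end{document}
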